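\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{MainTheorem}{Theorem \ref{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Volume bound for random lift complements]{A short proof of the volume bound for canonical lift complements of random geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

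\begin{abstract}
Removing the tangent lines of a primitive filling geodesic from the projective tangent bundle of a closed hyperbolic surface leaves a hyperbolic three-manifold. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete used exponential multiple mixing to show that, for a generic geodesic, its volume is at least a power of the length. We give a short proof of their theorem, in which the dynamics is replaced by repeatedly subdividing an interval of the real line. The argument also doubles the exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volumes of lift complements}

Let $X$ be a closed, connected, orientable hyperbolic surface. The tangent lines of a primitive closed geodesic $\gamma$ form a knot in the projective tangent bundle $\PT(X)$, called the \emph{canonical lift} of $\gamma$. We write $M_\gamma$ for its complement. Foulon and Hasselblatt \cite{FH} showed that $M_\gamma$ has a complete hyperbolic metric of finite volume whenever $\gamma$ is filling. It is then natural to compare $\Vol(M_\gamma)$ with the length $\ell_X(\gamma)$.

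\subsection{Upper and lower bounds}

Bergeron, Pinsky and Silberman \cite{BPS} proved that $\Vol(M_\gamma)\le C_X\ell_X(\gamma)$. No lower bound that grows with the length can hold for all $\gamma$, since the volume is constant along mapping class group orbits. There is, however, a combinatorial lower bound. Building on work of Agol, Storm and Thurston, Rodr\'iguez-Migueles \cite{RM} bounded the volume from below by counting the homotopy classes of the arcs into which a pants decomposition cuts $\gamma$; see Theorem \ref{thm:RM}.

Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete turned this into a length bound for generic geodesics. Let $\G$ be the set of closed geodesics of $X$. For $\A\subseteq\G$, let $\A(R)$ consist of the members of $\A$ of length at most $R$. The collection $\A$ has \emph{asymptotic density one} if $\#\A(R)/\#\G(R)\to1$ as $R\to\infty$. The main result of \cite{CKMV}, as formulated in the arXiv version, is the following.

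\begin{Theorem*}[\cite{CKMV}]
Suppose that $X$ is assembled from isometric pairs of pants with no twisting, and that their limit sets have Hausdorff dimension $\delta$. If $\eta>1$ and $F(\ell)\in O(\ell^{\delta/2\eta})$, then the primitive filling geodesics $\gamma$ with $F(\ell_X(\gamma))\le\Vol(M_\gamma)$ have asymptotic density one.
\end{Theorem*}

Their proof studies the trajectory of a random tangent vector. It needs an exponential $k$-mixing theorem with control in $k$, and smooth approximations of indicator functions with bounds on their Sobolev norms. The trajectory is then closed up by the Anosov closing lemma, its arcs are compared with those of the resulting closed geodesic, and the almost sure statement is converted into a statement about density. Geodesic currents are used to show that the curves fill.

\subsection{Statement of the theorem}

We count closed geodesics directly, which makes all of these steps unnecessary and gives a stronger bound.

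\begin{MainTheorem}
Let $X$ be a closed hyperbolic surface with a geodesic pants decomposition, and let $\delta$ be the largest Hausdorff dimension of the limit set of one of its pairs of pants. There is $c>0$ such that the primitive filling geodesics $\gamma$ of length $\ell>1$ with
\[
\Vol(M_\gamma)\ \ge\ c\left(\frac{\ell}{\log^2\ell}\right)^{\delta}
\]
have asymptotic density one. In particular, if $\eta>1$ and $F(\ell)\in O(\ell^{\delta/\eta})$, then the primitive filling geodesics with $F(\ell_X(\gamma))\le \Vol(M_\gamma)$ have asymptotic density one.
\end{MainTheorem}

Since $O(\ell^{\delta/2\eta})\subseteq O(\ell^{\delta/\eta})$, this contains the theorem of \cite{CKMV}.

\subsection{Short outline}

Besides textbook facts about Fuchsian groups, we quote three results, stated in Section \ref{sec:background}: the bound of Rodr\'iguez-Migueles, the prime geodesic theorem, and the growth rate of orthogeodesics. All three are also taken as given in \cite{CKMV}. Section \ref{sec:outline} sketches the argument, and Sections \ref{sec:forcing}--\ref{sec:proof} carry it out.

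The overall plan comes from \cite{CKMV}: show that a typical geodesic contains every short class of arcs, count these classes, and apply \cite{RM}. Our contribution is the proof of the first step, which rests on porosity. It is classical that a set with holes of definite relative size at all scales has small covering numbers; see \cite{Mattila}. The porosity of the set of geodesics that avoid an open set was exploited by Dyatlov and Jin \cite{DJ}. For orbits missing a small target, dimension bounds similar in shape to Proposition \ref{prop:miss} were obtained from exponential mixing by Kadyrov \cite{Kadyrov} and by Kleinbock and Mirzadeh \cite{KM}. Dozier and Sapir \cite{DS} use effective multiple mixing to count closed geodesics that avoid flow boxes. They deduce that most geodesics fill by forcing them through finitely many boxes, and Lemma \ref{lem:filling} is an analogue of that step for arcs.

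\section{Background}\label{sec:background}

\subsection{Notation}

We fix $X$ and a geodesic pants decomposition $\P$. All constants, including those implicit in $\ll$ and $\asymp$, depend only on $X$ and $\P$. We write $X=\Gamma\backslash\HH^2$, where $\Gamma\le\PSL_2(\RR)$ and $\HH^2$ is the upper half-plane, with boundary $\RR\cup\{\infty\}$. The Euclidean length of an interval $I\subset\RR$ is $|I|$.

Geodesics and arcs are unoriented. Orienting them would double all counts and change no density. A closed geodesic is \emph{filling} if it crosses every simple closed geodesic transversely.

\subsection{Geometry}

A \emph{wall} is a lift of a pants curve to $\HH^2$. The walls cut $\HH^2$ into closed convex \emph{chambers}, each of which is the universal cover of a pair of pants $P$ of $\P$. We consider essential arcs in $P$ with endpoints on $\partial P$, up to homotopies that keep the endpoints on $\partial P$. Each class contains exactly one \emph{orthogeodesic} $o$, that is, a geodesic arc perpendicular to $\partial P$ at both ends. Its length is denoted by $\ell(o)$. A lift of $o$ is the common perpendicular of two walls of a chamber, and we say that this pair of walls \emph{represents} the class. The pairs representing a given class form one $\Gamma$-orbit.

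\begin{defin}
The \emph{$\gamma$-arcs} of a closed geodesic $\gamma$ are its subarcs between consecutive transverse intersections with the pants curves. We say that $\gamma$ \emph{realizes} $o$ if some $\gamma$-arc is in the class of $o$, and that $\gamma$ \emph{misses} $o$ otherwise.
\end{defin}

Because chambers are convex, $\gamma$ realizes $o$ exactly when some lift of $\gamma$ crosses both walls of a pair representing $o$.

\subsection{Topology}

Let $v_3$ be the volume of the regular ideal tetrahedron.

\begin{thm}[{\cite[Theorem 1.5]{RM}}]\label{thm:RM}
For every primitive filling closed geodesic $\gamma$,
\[
\Vol(M_\gamma)\ge\frac{v_3}{2}\sum_{P\in\P}\bigl(\#\{\text{homotopy classes of $\gamma$-arcs in }P\}-3\bigr).
\]
\end{thm}

\subsection{Counting geodesics and arcs}

\begin{thm}[Huber \cite{Huber}]\label{thm:Huber}
The number of primitive closed geodesics of length at most $R$ is asymptotic to $e^R/2R$.
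\end{thm}

A non-primitive member of $\G(R)$ runs at most $R/\sys(X)$ times around a primitive geodesic of length at most $R/2$. So there are only $O(e^{R/2})$ of them, and $\#\G(R)\sim e^R/2R$.

\begin{thm}[{Parkkonen--Paulin \cite[Theorem 1]{PP}}]\label{thm:PP}
Let $P$ be a compact hyperbolic pair of pants with geodesic boundary, and let $\delta_P\in(0,1)$ be the Hausdorff dimension of its limit set. There is $C_P>0$ such that the number of orthogeodesics in $P$ of length at most $r$ is asymptotic to $C_Pe^{\delta_Pr}$.
\end{thm}

This is the case of \cite[Theorem 1]{PP} in which the manifold is $P$ with three funnels attached and the convex sets are boundary geodesics of $P$. The exponent there is the critical exponent, which equals $\delta_P$ by \cite{Patterson}. Let $N(r)$ be the total number of orthogeodesics of length at most $r$ in the pairs of pants of $\P$. With $\delta=\max_P\delta_P$ we obtain
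\begin{equation}\label{eq:N}
N(r)\asymp e^{\delta r}\qquad(r\to\infty).
\end{equation}

\section{Outline of the Main Theorem}\label{sec:outline}

Let $m$ be a large integer and let $o$ be an orthogeodesic of length at most $\log m-O(1)$.
\begin{enumerate}
\item Cut any interval of $\RR$ into $m$ equal parts. One of the parts has the property that every geodesic arriving there from outside the interval crosses a pair of walls representing $o$ (Lemma \ref{lem:hole}).
\item Hence the endpoints of the geodesics that miss $o$ lie in a Cantor set, obtained by repeatedly discarding one part out of $m$.
\item A closed geodesic of length about $n$ is determined, up to boundedly many choices, by its endpoint to precision $e^{-n}$ (Lemma \ref{lem:code}). So only $O(e^{R-R/(m\log m)})$ members of $\G(R)$ miss $o$ (Proposition \ref{prop:miss}).
\item For $m$ close to $R/(3\log^2R)$, almost all members of $\G(R)$ therefore realize all such $o$. There are about $m^\delta$ of these orthogeodesics, and Theorem \ref{thm:RM} applies.
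\end{enumerate}

\section{Forcing arcs from the circle at infinity}\label{sec:forcing}

In this section $I\subset\RR$ is a compact interval of positive length. For a half-plane $H$, we write $\partial_\infty H$ for its closed arc of points at infinity.

\begin{lem}\label{lem:halfplane}
There is $a>0$ such that, for every half-plane $H$ bounded by a wall and every $I$, some $g\in\Gamma$ satisfies $g\,\partial_\infty H\subseteq I$ and $|g\,\partial_\infty H|\ge a|I|$.
\end{lem}

\begin{proof}
These half-planes fall into finitely many $\Gamma$-orbits, so we may fix $H$. Put $S=\partial_\infty H$. Every nonempty open subset $U$ of the circle contains a $\Gamma$-translate of $S$. Indeed, the fixed point pairs of hyperbolic elements of $\Gamma$ are dense among all pairs of boundary points \cite[Section 5.3]{Beardon}. So we may take a high power of an element whose attracting point lies in $U$ and whose repelling point lies outside $S$.

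It follows that
\[
f(h)=\sup\bigl\{\,|h^{-1}gS| \;:\; g\in\Gamma,\ h^{-1}gS\subset(0,1)\,\bigr\}
\]
is a positive function of $h\in\PSL_2(\RR)$, and it depends only on the coset $\Gamma h$. It is lower semicontinuous, because for each $g$ the inclusion is an open condition on $h$ and the length varies continuously. As $\Gamma\backslash\PSL_2(\RR)$ is compact, there is $a>0$ with $f>a$ everywhere. Now take $h$ to be the increasing affine map that sends $[0,1]$ to $I$.
\end{proof}

Let $b$ be the length of the longest pants curve, and set $D=b+\log(3/a)$.

\begin{lem}\label{lem:hole}
Let $m\ge3$ be an integer and let $o$ be an orthogeodesic with $\ell(o)\le\log m-D$. Cut $I$ into $m$ closed subintervals of equal length. Then one of them, $J$, has the following property: every geodesic of $\HH^2$ with one endpoint in $J$ and the other outside $I$ crosses both walls of a pair representing $o$.
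\end{lem}

\begin{proof}
Let $W,W'$ represent $o$, and let $H$ be the half-plane bounded by $W$ that contains $W'$. By Lemma \ref{lem:halfplane}, after applying an element of $\Gamma$ we may assume that $H$ is a Euclidean half-disc over a subinterval of $I$, with radius $\rho\ge a|I|/2$.

The stabilizer of $W$ in $\Gamma$ preserves $H$ and contains a translation along $W$ of length at most $b$. After applying a power of it, we may also assume that the common perpendicular of $W$ and $W'$ starts within distance $b$ of the highest point of $W$. Its other end then lies within distance $b+\ell(o)$ of a point of height $\rho$. Since $d(z,w)\ge|\log(\Im z/\Im w)|$, the semicircle $W'$ has radius at least $\rho e^{-b-\ell(o)}$.

The open interval $J'\subset I$ between the endpoints of $W'$ therefore satisfies
\[
|J'|\ \ge\ a\,e^{-b-\ell(o)}\,|I|\ \ge\ 3|I|/m .
\]
So $J'$ contains one of the $m$ subintervals, and we call it $J$. A geodesic that comes from outside $I$ and ends in $J$ must cross $W$ and then $W'$.
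\end{proof}

\section{Lower bound on the number of arcs}\label{sec:count}

\subsection{Endpoints of closed geodesics}

Fix a compact set $K\subset\{\Im z\ge1\}$ with $\Gamma K=\HH^2$, for example a ball of radius $\operatorname{diam}(X)$ placed high enough. Fix also an integer $B$ with $K\subset\{|z|<B\}$.

For each $\gamma\in\G$, choose a lift passing through a point $z_\gamma\in K$. The region $\{|z|\ge B\}$ is hyperbolically convex and does not contain this lift, so the lift has an endpoint $x_\gamma\in[-B,B]$. The lift reaches height $1$, so its other endpoint $y_\gamma\in\RR\cup\{\infty\}$ satisfies
\begin{equation}\label{eq:apart}
|x_\gamma-y_\gamma|\ge2 .
\end{equation}

\begin{lem}\label{lem:code}
There is a constant $A$ such that, for every integer $n\ge1$ and every interval $I$ of length $e^{-n}$, at most $A$ closed geodesics $\gamma$ satisfy both $n-1<\ell_X(\gamma)\le n$ and $x_\gamma\in I$.
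\end{lem}

\begin{proof}
Let $\gamma$ be such a geodesic and put $\ell=\ell_X(\gamma)$. Let $g_\gamma\in\Gamma$ be the translation by $\ell$ along the chosen lift, towards $x_\gamma$. This element determines $\gamma$.

The unit speed rays from $z_\gamma$ and from $x_\gamma+i$ to $x_\gamma$ are asymptotic, so the distance between them does not increase with time. At time $\ell$ this gives
\[
d(g_\gamma z_\gamma,\ x_\gamma+ie^{-\ell})\ \le\ d(z_\gamma,\ x_\gamma+i)\ \le\ A_0,
\]
where $A_0$ is the hyperbolic diameter of $K\cup([-B,B]+i)$.

Fix $u\in I$. A vertical segment followed by a horizontal one, each of hyperbolic length at most $1$, joins $x_\gamma+ie^{-\ell}$ to $u+ie^{-n}$. Thus $g_\gamma K$ meets the closed ball of radius $A_0+2$ about $u+ie^{-n}$. Since $\Gamma$ acts properly and cocompactly, the number of $g\in\Gamma$ for which $gK$ meets a ball of this radius is bounded independently of the center.
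\end{proof}

\subsection{Counting the geodesics that miss an arc}

\begin{prop}\label{prop:miss}
There is a constant $C$ such that, for every integer $m\ge3$, every orthogeodesic $o$ with $\ell(o)\le\log m-D$ and every $R>0$,
\[
\#\{\gamma\in\G(R):\gamma\text{ misses }o\}\ \le\ C\exp\left(R-\frac{R}{m\log m}\right).
\]
\end{prop}

\begin{proof}
Let $E=\{x_\gamma:\gamma\in\G\text{ misses }o\}$. We claim that, for each $k\ge0$, the set $E$ is covered by $2B(m-1)^k$ closed intervals of length $m^{-k}$.

For $k=0$ this holds because $E\subseteq[-B,B]$. Let $I$ be an interval of the $k$-th cover, and let $J\subset I$ be given by Lemma \ref{lem:hole}. If $x_\gamma\in J$, then $y_\gamma\notin I$ by \eqref{eq:apart}, and so $\gamma$ realizes $o$. Hence $E\cap I$ is covered by the other $m-1$ subintervals of $I$. The claim follows by induction.

Put $\kappa=1/(m\log m)$, so that $\kappa<1/2$. Given an integer $n\ge1$, take $k=\lfloor n/\log m\rfloor$. Then $m^{-k}\ge e^{-n}$, so each interval of the $k$-th cover is covered by at most $2e^nm^{-k}$ intervals of length $e^{-n}$. By Lemma \ref{lem:code}, the number of closed geodesics that miss $o$ and have length in $(n-1,n]$ is at most
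\[
4AB\,e^{n}\left(1-\frac1m\right)^{k}\ \le\ 4AB\,e^{n-k/m}\ \le\ 4AB\,e^{1+(1-\kappa)n}.
\]
Now sum over $1\le n\le\lceil R\rceil$. The series is geometric with ratio $e^{1-\kappa}>e^{1/2}$, so its sum is at most $Ce^{(1-\kappa)R}$, where $C$ depends only on $A$ and $B$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to see that realizing all short orthogeodesics also forces a geodesic to fill.

\begin{lem}\label{lem:filling}
There is $r_0$ such that a closed geodesic realizing every orthogeodesic of length at most $r_0$ is filling.
\end{lem}

\begin{proof}
We choose finitely many orthogeodesics and let $r_0$ be the largest of their lengths. First, for each pants curve, choose an orthogeodesic that ends on it.

Next, each pair of pants carries six classes of simple essential arcs. Let one such class be represented by walls $W_1,W_2$ of a chamber. The walls of this chamber span the gaps of its limit set, which is a Cantor set. Between two gaps there is a third on either side, so the chamber has walls $W_3,W_4$ for which $W_1,W_3,W_2,W_4$ are in cyclic order. Choose the orthogeodesic represented by $W_3,W_4$. Every geodesic segment from $W_3$ to $W_4$ crosses every geodesic segment from $W_1$ to $W_2$.

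Suppose that $\gamma$ realizes all the chosen orthogeodesics, and let $\sigma$ be a simple closed geodesic. If $\sigma$ is a pants curve, then $\gamma$ crosses it by the first choice. Otherwise $\sigma$ passes through some pair of pants along a simple essential arc, and $\gamma$ crosses that arc by the second choice.
\end{proof}

\begin{thm}\label{maintheorem}
There is $c>0$ such that the primitive filling geodesics $\gamma$ of length $\ell>1$ with $\Vol(M_\gamma)\ge c(\ell/\log^2\ell)^\delta$ have asymptotic density one. In particular, if $\eta>1$ and $F(\ell)\in O(\ell^{\delta/\eta})$, then the primitive filling geodesics with $F(\ell_X(\gamma))\le\Vol(M_\gamma)$ have asymptotic density one.
\end{thm}

\begin{proof}
For large $R$, set
\[
m=\left\lfloor\frac{R}{3\log^2R}\right\rfloor,\qquad r=\log m-D .
\]
Then $R/(m\log m)\ge3\log R$, and \eqref{eq:N} gives
\begin{equation}\label{eq:Nr}
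N(r)\asymp\left(\frac{R}{\log^2R}\right)^{\delta}\le R .
\end{equation}
By Proposition \ref{prop:miss}, the number of $\gamma\in\G(R)$ that miss at least one orthogeodesic of length at most $r$ is at most
\[
N(r)\cdot Ce^RR^{-3}\ \ll\ e^R/R^2 .
\]
Discard these geodesics, the $O(e^{R/2})$ non-primitive ones, and the finitely many of length less than $e^2$. By Theorem \ref{thm:Huber}, the discarded proportion of $\G(R)$ is $O(1/R)$.

Let $\gamma$ be one of the remaining geodesics and let $\ell\in[e^2,R]$ be its length. It is primitive, and it is filling by Lemma \ref{lem:filling} as soon as $r\ge r_0$. Its arcs lie in at least $N(r)$ homotopy classes, and $\P$ has $|\chi(X)|$ pairs of pants. By Theorem \ref{thm:RM} and \eqref{eq:Nr}, there is a constant $c>0$ such that, for all large $R$,
\[
\Vol(M_\gamma)\ \ge\ \frac{v_3}{2}\bigl(N(r)-3|\chi(X)|\bigr)\ \ge\ c\left(\frac{R}{\log^2R}\right)^{\delta}\ \ge\ c\left(\frac{\ell}{\log^2\ell}\right)^{\delta}.
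\]
The last inequality holds because $t/\log^2t$ is increasing for $t\ge e^2$. This proves the first assertion.

If $F(\ell)\in O(\ell^{\delta/\eta})$ with $\eta>1$, then $F(\ell)\le c(\ell/\log^2\ell)^\delta$ for all sufficiently large $\ell$. Only finitely many closed geodesics are too short for this inequality, so the second assertion follows.
\end{proof}

\end{document}
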